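# Local existence for the Keller–Segel system in dimension $d\ge3$ from one Gaussian majorant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Calvez, Corrias and Ebde: local existence, with all its estimates, for the parabolic–elliptic Keller–Segel system with large data in $L^1\cap L^a$, $a>d/2$. One contraction, in the norm $\sup|n|/e^{2t\Delta}n_0$, produces a solution lying pointwise below a heat flow. The Lebesgue, smoothing, moment, potential and entropy bounds are read off from this inequality. We also shorten the same authors' concentration argument for the fully parabolic system.

## 1. The theorem and its background

Let $d\ge3$ and $\alpha\ge0$. Write $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $P_tf=G_t*f$, and let $\|\cdot\|_p$ be the norm of $L^p(\mathbb R^d)$. We study

$$\partial_tn=\Delta n-\nabla\cdot(n\nabla c),\qquad c=K*n,\qquad K=\int_0^\infty e^{-\alpha\tau}G_\tau\,d\tau. \tag{1}$$

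Here $K$ is the Newton kernel if $\alpha=0$ and the Bessel kernel if $\alpha>0$, so $-\Delta c=n-\alpha c$.

**Theorem 1.** *Let $d/2<a\le\infty$ and $0\le n_0\in L^1\cap L^a$, with $M=\int n_0>0$. There exist $T_{\max}\in(0,\infty]$ and a nonnegative distributional solution $n$ of (1) on $(0,T_{\max})$, with $\int n(t)=M$ and $n(t)\to n_0$ in $L^1$ as $t\to0$, such that the following hold for every $T<T_{\max}$.*

**(i)** *$n(t)\le C_T\,P_{2t}n_0$ for $0<t\le T$.*

**(ii)** *$\|n(t)\|_p\le C_T\,t^{-\frac d2(\frac1a-\frac1p)}$ for $0<t\le T$ and $a\le p\le\infty$. Moreover $c$ is bounded on $(0,T]\times\mathbb R^d$, so $nc\in L^\infty(0,T;L^1)$.*

**(iii)** *Suppose that $\psi\ge0$, $\nabla\psi\in L^\infty$, $e^{-\psi}\in L^1$ and $n_0\psi\in L^1$. Then $n\psi$ and $n\log n$ belong to $L^\infty(0,T;L^1)$, the energy $\int(n\log n-\frac12nc)$ is bounded on $(0,T)$, and*

$$\int_0^T\!\!\int n\,|\nabla(\log n-c)|^2<\infty .$$

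**(iv)** *With $\lambda=1-\frac d{2a}$ and a constant $\kappa=\kappa(d,a)>0$,*

$$T_{\max}-t\ \ge\ \kappa\,\|n(t)\|_a^{-1/\lambda}\qquad(0\le t<T_{\max}).$$

*In particular, if $T_{\max}<\infty$, then $\|n(t)\|_a\to\infty$ as $t\uparrow T_{\max}$.*

As usual, integrands containing $\nabla\log n$ or a negative power of $n$ are set to zero on $\{n=0\}$.

Theorem 1 contains all of [3, Theorem 1.1]. That statement uses one symbol for two times: a time depending only on $\|n_0\|_a$ up to which the bounds hold, and the time at which $\|n(t)\|_a$ diverges. Both are covered here. For the first, take $T=\frac\kappa2\|n_0\|_a^{-1/\lambda}$, which does not depend on $M$, $\alpha$ or $\psi$.

### Previous proofs

*Compactness.* The proof in [3] follows Jäger–Luckhaus [6] and Corrias–Perthame–Zaag [5]. It combines:

- an $L^p$ differential inequality;
- a level-set argument for smoothing;
- Hardy–Littlewood–Sobolev (HLS) bounds for $c$ and $\nabla c$;
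- a coupled estimate of moment, entropy and dissipation;
- a regularized system, solved by Schauder's theorem;
- the Aubin compactness lemma.

Lafleche–Salem [9] also use a priori estimates and compactness, for fractional diffusion.

*Mild solutions.* The shortest known route to existence alone is a contraction in Lebesgue or Morrey norms; see Biler [1], Kurokiba–Ogawa [8], Karch–Suzuki [7] and Lemarié-Rieusset [10]. The most elementary version I know is that of [7], in $C([0,T];L^1\cap L^a)$. It requires $\nabla K\in L^{a'}$, which means $\alpha>0$ and $a>d$, and it leaves positivity and regularity to standard theory. For $d/2<a<d$ the usual Lebesgue-space argument relies on HLS. Such norms give no spatial decay, so the moment and entropy bounds need a further propagation estimate. Smoothing needs additional norms or a bootstrap.

### What is new

We run the contraction in a norm that encodes (i). Its single bilinear estimate uses only $|\nabla G_t|\le Ct^{-1/2}G_{2t}$, the semigroup law and the decay of $\|P_tn_0\|_\infty$. It treats all $\alpha\ge0$ and $a>d/2$ at once.

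Every bound in (ii) and (iii), except the dissipation, then reduces to a fact about the heat flow. The dissipation and (iv) are two cases, $p\downarrow1$ and $p=a$, of one inequality. The proof needs no approximate system, compactness theorem, HLS inequality, bootstrap, parabolic regularity theory or free-energy identity. Its deepest tool is Sobolev's inequality, used once, for (iv).

The bound (i) is not in [3], and to my knowledge the theorem has not been proved this way. The ingredients have precedents. Absorbing a derivative into a wider Gaussian is classical for linear equations with drift [12]. Dominating functions have been used for Navier–Stokes-type equations [11]. Step 2 is the standard energy and truncation method. Inequality (8), and its use for the lifespan, come from [6, 5, 3]. All of these steps are proved below.

## 2. Proof of Theorem 1

Put $L=2^{d/2}$. With $z=|x|/(2\sqrt t)$ we have $G_t=Le^{-z^2/2}G_{2t}$ and $|\nabla G_t|=t^{-1/2}zG_t$. Hence

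$$G_t\le L\,G_{2t},\qquad|\nabla G_t|\le L\,t^{-1/2}G_{2t}. \tag{2}$$

Young's convolution inequality gives

$$\|P_tf\|_p\le t^{-\frac d2(\frac1q-\frac1p)}\|f\|_q\qquad(1\le q\le p\le\infty). \tag{3}$$

Fix $r=\min(a,3d/4)$ and $\theta=\frac d{2r}\in(\frac12,1)$. Then $n_0\in L^r$.

### Step 1. The contraction

Let $g(t)=P_{2t}n_0>0$. Let $X$ be the Banach space of Borel functions on $(0,T]\times\mathbb R^d$ with finite norm

$$\|u\|_X=\sup|u|/g .$$

By (2), $|\nabla K|\le L\int_0^\infty\tau^{-1/2}G_{2\tau}\,d\tau$. Since $P_{2\tau}g(s)=g(s+\tau)\le\|n_0\|_r(s+\tau)^{-\theta}$,

$$|\nabla K*v(s)|\le L\|v\|_X\|n_0\|_r\int_0^\infty\frac{d\tau}{\sqrt\tau\,(s+\tau)^{\theta}}=C\|v\|_X\|n_0\|_r\,s^{\frac12-\theta}. \tag{4}$$

Define $B(u,v)(t)=\int_0^t\nabla\cdot P_{t-s}\big(u\,\nabla K*v\big)(s)\,ds$. By (2), (4) and the identity $P_{2(t-s)}g(s)=g(t)$,

$$\begin{aligned}|B(u,v)(t)|&\le C\|u\|_X\|v\|_X\|n_0\|_r\;g(t)\int_0^t(t-s)^{-\frac12}s^{\frac12-\theta}\,ds\\&=C_0\,\|n_0\|_r\,t^{1-\theta}\,\|u\|_X\|v\|_X\;g(t),\end{aligned} \tag{5}$$

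where $C_0=C_0(d,r)$. Choose

$$T=T(n_0):=\big(8LC_0\|n_0\|_r\big)^{-1/(1-\theta)},$$

so that $B$ has norm at most $1/(8L)$. By (2), $P_tn_0\le Lg(t)$. Therefore the map $u\mapsto P_tn_0-B(u_+,u)$ sends the ball $\|u\|_X\le2L$ into itself and is $\frac12$-Lipschitz there. Its fixed point $n$ satisfies $|n|\le2Lg$ and

$$n(t)=P_tn_0-\int_0^t\nabla\cdot P_{t-s}F(s)\,ds,\qquad F=n_+\nabla K*n. \tag{6}$$

By (4), $F\in L^1(0,T;L^1)$. So (6) gives $\partial_tn=\Delta n-\nabla\cdot F$ in distributions. It also gives $\int n(t)=M$, because $\int\nabla G_t=0$. By (5), $\|n(t)-P_tn_0\|_1\le Ct^{1-\theta}$, so $n(t)\to n_0$ in $L^1$.

### Step 2. Chain rule and positivity

Let $0<s<t\le T$. On $[s,t]$, both $n$ and $F$ are bounded in $L^1\cap L^\infty$. We claim that $\nabla n\in L^2((s,t)\times\mathbb R^d)$ and that, for all $\beta\in C^2(\mathbb R)$ with $\beta(0)=0$,

$$\int\beta(n(t))+\int_s^t\!\!\int\beta''(n)|\nabla n|^2=\int\beta(n(s))+\int_s^t\!\!\int\beta''(n)\,\nabla n\cdot F. \tag{7}$$

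Indeed, $n_h=P_hn$ and $F_h=P_hF$ satisfy $\partial_tn_h=\Delta n_h-\nabla\cdot F_h$, and all their spatial derivatives are bounded in $L^1\cap L^\infty$ on $[s,t]$. So (7) holds for them by integration by parts. The choice $\beta(z)=z^2$ gives

$$\iint|\nabla n_h|^2\le\|n(s)\|_2^2+\iint|F|^2,$$

hence $\nabla n\in L^2$. As $h\to0$, we then have $\nabla n_h\to\nabla n$ and $F_h\to F$ in $L^2$. Also $n_h\to n$ boundedly almost everywhere, and in $L^1$ at each time. This proves (7).

Now take $\beta(z)=z_--\arctan z_-$, where $z_-=\max(-z,0)$. This function is convex and $C^2$, and it vanishes exactly on $[0,\infty)$. Since $F=0$ where $n\le0$, we have $\beta''(n)F=0$. Thus

$$\int\beta(n(t))\le\int\beta(n(s))\le\|n(s)-n_0\|_1\longrightarrow0\qquad(s\to0).$$

So $n\ge0$, $F=n\nabla c$, and $n$ solves (1).

### Step 3. Continuation, and proof of (i)

Set $t_0=0$ and $t_{k+1}=t_k+T(n(t_k))$, restarting the construction at each $t_k$. Let $T_{\max}=\lim t_k$. By the semigroup law, (6) holds on all of $(0,T_{\max})$, and

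$$0\le n(t)\le(2L)^{k+1}P_{2t}n_0\qquad(t_k<t\le t_{k+1}).$$

This is (i).

If $T_{\max}<\infty$, then $T(n(t_k))\to0$, that is, $\|n(t_k)\|_r\to\infty$. Since $\|n\|_r\le M+\|n\|_a$, we also get $\|n(t_k)\|_a\to\infty$.

From now on $T<T_{\max}$ is arbitrary. The proofs of (4) and (7) did not use smallness of $T$, so by (i) both hold on $(0,T]$.

### Step 4. Reading off the bounds

The $L^p$ bounds in (ii) follow from (i) and (3). For the same reason,

$$0\le c(t)\le C_T\int_0^\infty P_{2t+\tau}n_0\,d\tau\le C_T\int_0^\infty\min\big(\tau^{-\theta}\|n_0\|_r,\ \tau^{-d/2}M\big)\,d\tau<\infty .$$

This proves (ii).

Let $\psi$ be as in (iii). Since $\int|x|G_{2t}\le2\sqrt{dt}$,

$$\int n(t)\psi\le C_T\int n_0\,P_{2t}\psi\le C_T\Big(\int n_0\psi+2\sqrt{dt}\,M\|\nabla\psi\|_\infty\Big).$$

For $z\ge1$ we have $z\log z\le z^r/(r-1)$. For $0<z<1$ we have $-z\log z=z\psi+z\log(e^{-\psi}/z)\le z\psi+e^{-\psi}$. Therefore

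$$|n\log n|\le\frac{n^r}{r-1}+n\psi+e^{-\psi}\ \in L^\infty(0,T;L^1).$$

Together with (ii), this bounds the energy.

### Step 5. One inequality for the dissipation and the lifespan

For $1<p<\infty$ and $0<s<t<T_{\max}$, we claim that

$$\int n(t)^p+p(p-1)\int_s^t\!\!\int n^{p-2}|\nabla n|^2\le\int n(s)^p+(p-1)\int_s^t\!\!\int n^{p+1}. \tag{8}$$

Use (7) with $\beta(z)=(z+\delta)^p-\delta^p$ for $z\ge0$, where $0<\delta\le1$. Put $Q(z)=z\beta'(z)-\beta(z)\ge0$, so that $Q'=z\beta''$. At almost every time, $Q(n)\in W^{1,1}$, while $\nabla c$ and $\Delta c$ are bounded. Hence

$$\int\beta''(n)\nabla n\cdot F=\int\nabla Q(n)\cdot\nabla c=\int Q(n)(n-\alpha c)\le\int Q(n)\,n .$$

On $[s,t]$ we have $\beta(n),Q(n)\le Cn$ uniformly in $\delta$, and $Q(n)\to(p-1)n^p$ as $\delta\to0$. Dominated convergence and Fatou's lemma give (8).

**The dissipation ($p\downarrow1$).** For $1<p\le r$, convexity of $p\mapsto z^p$ gives

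$$z\log z\le\frac{z^p-z}{p-1}\le\frac{z^r}{r-1}.$$

Subtract $M$ from both sides of (8), divide by $p-1$, and let $p\downarrow1$. By Fatou's lemma,

$$\int_s^T\!\!\int\frac{|\nabla n|^2}n\le\frac{\|n(s)\|_r^r}{r-1}-\int n(T)\log n(T)+\int_s^T\!\!\int n^2 .$$

The right side stays bounded as $s\to0$, because $\int n(t)^2\le M\|n(t)\|_\infty\le Ct^{-\theta}$. By (4), $\int n|\nabla c|^2\le Ct^{1-2\theta}$, which is also integrable on $(0,T)$. This completes (iii).

**The lifespan ($p=a$).** We may assume $T_{\max}<\infty$. Constants now depend only on $d$ and $a$.

First let $a<\infty$, and put $y=\int n^a$, $v=n^{a/2}$ and $\nu=1/(a\lambda)$. By (8), $v\in H^1$ at almost every time, and the gradient term in (8) equals $\frac{4(a-1)}a\iint|\nabla v|^2$. The inequalities of Hölder, Sobolev and Young give, since $d/a<2$,

$$\int n^{a+1}\le y^{\lambda+\frac1a}\,\|v\|_{2d/(d-2)}^{d/a}\le\frac4a\|\nabla v\|_2^2+Cy^{1+\nu}.$$

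So $y(t)\le Y(t):=y(s)+C\int_s^ty^{1+\nu}$, and $Y'\le CY^{1+\nu}$.

If $a=\infty$, put $y=\|n\|_\infty$ and $\nu=1$. By (8) and Gronwall's lemma, $\|n(t)\|_p\le\|n(s)\|_p\exp\int_s^ty$. Letting $p\to\infty$ gives $y(t)\le Y(t):=y(s)\exp\int_s^ty$, and again $Y'\le Y^{1+\nu}$.

In both cases $(Y^{-\nu})'\ge-C$, and so

$$\|n(s)\|_a^{-1/\lambda}\le\|n(t)\|_a^{-1/\lambda}+C(t-s).$$

Take $t=t_k$ and let $k\to\infty$. By Step 3, this gives (iv) at every time $s>0$. Finally, $\|n(s)\|_a\le2L\|n_0\|_a$ for $s\le t_1$. Letting $s\to0$ gives (iv) at time $0$, with a smaller $\kappa$. ∎

## 3. Complement: the concentration argument

This section is independent of Theorem 1. The second theorem of [3] concerns

$$\partial_tn=\Delta n-\nabla\cdot(n\nabla c),\qquad\varepsilon\,\partial_tc=\Delta c+n,\qquad\varepsilon>0.$$

Its proof combines a virial inequality, which builds on Biler [2], with a separate $t\log t$ bound on the second moment. We keep the virial inequality and remove the second ingredient, by spending only a fraction $\omega<1$ of the dissipation.

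Set $I=\int|x|^2n$, $E=\int(n\log n-nc+\frac12|\nabla c|^2)$, and

$$\Phi=\log\frac{I}{K_2M^{1+2/d}}+\frac{2E}{dM},\qquad K_2=\frac d{2\pi}e^{-\frac d{d-2}}.$$

The hypothesis of [3, Theorem 1.2] is $\Phi(0)<-\varepsilon^\gamma$.

As in [3], we consider sufficiently smooth solutions on $[0,T)$. Precisely, we assume:

- $n\ge0$ has constant mass $M$;
- $n(t)\in L^\infty$ and $c(t)\in\dot H^1\subset L^{2d/(d-2)}$ for $t>0$;
- $I$ and $E$ are continuous on $[0,T)$ and $C^1$ on $(0,T)$, and satisfy the usual relations $I'=2dM+2\int n\,x\cdot\nabla c$ and $E'\le-\varepsilon\|\partial_tc\|_2^2$.

Let $C_S$ be the constant in $\|f\|_{2d/(d-2)}\le C_S\|\nabla f\|_2$.

**Proposition 2.** *If $\eta:=-\Phi(0)>0$ and $S:=\sup_{t<T}\|n(t)\|_{d/2}<\dfrac{2(d-2)\,\eta}{C_S^2\,\varepsilon}$, then $T<\infty$.*

*Proof.* Let $\bar c$ be the Newton potential of $n$, and let $W=\int n\bar c=\|\nabla\bar c\|_2^2$. By Sobolev and Hölder, $W\le C_S^2\|n\|_{2d/(d+2)}^2\le C_S^2MS$. Completing the square gives $E\ge\int n\log n-\frac12W$. Jensen's inequality against a Gaussian gives Shannon's bound

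$$\int n\log n\ge M\log M-\frac{dM}2\log\frac{2\pi eI}{dM}.$$

Together these yield

$$\Phi\ge\frac2{d-2}-\frac W{dM}\ge-\Lambda,\qquad\Lambda:=C_S^2S/d. \tag{9}$$

Symmetrization gives $2\int n\,x\cdot\nabla\bar c=-(d-2)W$. Since $\Delta(c-\bar c)=\varepsilon\partial_tc$, Sobolev and Plancherel give $\|\nabla(c-\bar c)\|_{2d/(d-2)}\le C_S\varepsilon\|\partial_tc\|_2$. Hölder gives $\|xn\|_{2d/(d+2)}\le\sqrt{IS}$. Put

$$A=d(d-2)M,\qquad u=\frac{2(E(0)-E)}{dM}\ge0,\qquad\sigma=\frac{C_S^2\varepsilon S}{2(d-2)}<\eta .$$

Fix $\omega\in(\sigma/\eta,1)$ and let $\delta=\eta-\sigma/\omega>0$. The estimates above and the first inequality in (9) give

$$I'\le A\Phi+2\sqrt{A\sigma Iu'}\le A\Phi+\omega Iu'+A\sigma/\omega .$$

Let $Z=\log(I/I(0))-\omega u$. Then $\Phi=Z-(1-\omega)u-\eta$, so $IZ'\le A(Z-\delta)$. Since $Z(0)=0$, it follows that $Z\le0$. Now (9) gives $(1-\omega)u\le\Lambda$. Hence

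$$\big(I(0)e^Z\big)'=e^{-\omega u}IZ'\le-A\delta\,e^{-\omega\Lambda/(1-\omega)}.$$

As $I(0)e^Z>0$, we conclude that $T\le I(0)\,e^{\omega\Lambda/(1-\omega)}/(A\delta)$. ∎

Thus every global solution with $\Phi(0)<-\varepsilon^\gamma$ satisfies

$$\sup_t\|n(t)\|_{d/2}\ge2(d-2)\,C_S^{-2}\,\varepsilon^{\gamma-1}.$$

This is what the argument in [3] establishes, since its last step lets $t\to\infty$. The statement of [3, Theorem 1.2] also allows a finite maximal time. That case needs a continuation criterion in $L^{d/2}$, which is proved neither there nor here. For comparison, Cao's criterion [4] on bounded domains assumes equi-integrability of $n^{d/2}$.
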